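\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Hearing a random walk among all random walks]{Hearing a finitely supported random walk\\ among all random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an arbitrary random walk on $\Z$ has the same return probabilities as a finitely supported unbiased one. Must the two agree up to scale and sign? We prove that they must if the unknown walk has a single, explicit, exponential moment, and that the exponent cannot in general be lowered. No moment is needed if the two walks are close in total variation. We also show that an unbiased walk whose moment generating function has open domain is determined by its return probabilities, among all walks on $\Z$, if and only if it is skip-free and lies outside one three-parameter family.
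\end{abstract}
\maketitle

\section{Introduction}

We consider \emph{random walks} on $\Z$ with independent, identically distributed steps $\X_1,\X_2,\ldots$. Our vocabulary follows Michael Larsen \cite{Larsen}, except that the steps may have infinite support. A walk is identified with its \emph{shape}
$$\chi(t)=\sum_{k\in\Z}\kappa_kt^k,\qquad \kappa_k=\Pr[\X_1=k],$$
and its \emph{spectrum} is the sequence $I_n=\Pr[\X_1+\cdots+\X_n=0]$. Dividing the steps by a common factor does not change the spectrum, so \emph{we always assume that the support generates $\Z$}. Walks $\chi$ and $\omega$ are \emph{equivalent} if $\omega(t)=\chi(t^{\pm1})$. A walk is \emph{unbiased} if its steps have mean $0$. It has \emph{type} $(e,f)$ if its support has infimum $-e$ and supremum $f$, which may be infinite. It is \emph{left-continuous} if $e=1$, and \emph{skip-free} if $e=1$ or $f=1$. Its \emph{radius} is
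$$\rho(\chi)=\sup\{r\ge1\mid E[r^{|\X_1|}]<\infty\}.$$
Borrowing a term from the theory of exponential families, we call a walk \emph{regular} if $\{t>0\mid\chi(t)<\infty\}$ is open. Walks of infinite radius are regular, as are walks with exactly geometric tails.

We study the following problem.

\begin{quest}
\label{Q}
Given a finitely supported unbiased walk $\chi$, what must one know about a walk $\omega$ with the same spectrum in order to conclude that $\omega$ is equivalent to $\chi$?
\end{quest}

The main theorem of \cite{Larsen} gives this conclusion when $\omega$ too is finitely supported and unbiased, neither shape is a composition of rational functions of degree $>1$, and $e+f$ is neither $10$ nor a square. Its proof uses the classification of finite simple groups. Larsen also treats coprime $e$ and $f$, and generic $\chi$, always for finitely supported $\omega$.

An observer of return times does not know in advance that the steps are bounded, and in fact cannot find this out. We will see that for $b=(3-\sqrt5)/2$ the unbiased walks
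\begin{equation}
\label{example}
\frac14\bigl(t^{-2}+t^{-1}+t+t^2\bigr)\qquad\text{and}\qquad
\frac14\Bigl(\frac1{bt}+bt+\sum_{k\ge1}k(bt)^k\Bigr)
\end{equation}
have the same spectrum. Thus some hypothesis on $\omega$ is needed. To state ours, we attach to a finitely supported unbiased walk of type $(e,f)$ the number
\begin{equation}
\label{R}
R(\chi)=(C\kappa_{-e})^{-1/e}(C\kappa_f)^{-1/f},\qquad\text{where } C=\exp\sum_{n\ge1}\frac{I_n}n.
\end{equation}
By \eqref{excursions} below, $C\kappa_{-e}$ is the probability that the first negative value of the walk is $-e$, and $C\kappa_f$ is the probability that its first positive value is $f$. In particular $1\le R(\chi)<\infty$.

\begin{thm}
\label{Main}
Let $\chi$ be a finitely supported unbiased walk of type $(e,f)$. There are constants $\rho_0>1$ and $\epsilon>0$, depending only on $\chi$, with the following property. Let $\omega$ be any random walk on $\Z$ with the same spectrum as $\chi$, and let $\Y$ be its step. Then $\omega$ is unbiased and $\rho(\omega)\ge\rho_0$. Moreover, $\omega$ is equivalent to $\chi$ as soon as one of the following holds:
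\begin{enumerate}
\item $E[R(\chi)^{|\Y|}]<\infty$;
\item $\omega$ is regular and $e+f$ does not divide $ef$;
\item the step distributions of $\omega$ and $\chi$ are within $\epsilon$ in total variation.
\end{enumerate}
\end{thm}

Condition (1) is automatic when $\omega$ has finite support, so Theorem~\ref{Main} contains Larsen's theorem, with no restriction on the degree or on decomposability. The constant $R(\chi)$ is sharp for every walk of type $(2,2)$, and for these walks we can list all solutions of the inverse problem.

\begin{thm}
\label{sharp}
Let $\chi$ be an unbiased walk of type $(2,2)$. Up to equivalence, exactly one other random walk on $\Z$ has the same spectrum. It is regular and skip-free, and its radius is exactly $R(\chi)$.
\end{thm}

Since $R(\chi)$ is unbounded on walks of type $(2,2)$, no exponential moment independent of $\chi$ can replace condition (1). Our last theorem says when no hypothesis on the second walk is needed at all. Here the first walk may also have infinite support.

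\begin{thm}
\label{audible}
A regular unbiased walk is determined up to equivalence by its spectrum, among all random walks on $\Z$, if and only if it is skip-free and is not one of the walks produced by Theorem~\ref{sharp}. In particular, an unbiased walk of infinite radius is so determined if and only if it is skip-free.
\end{thm}

In outline, the argument for part (1) of Theorem~\ref{Main} runs
$$I_\bullet\ \Longrightarrow\ D_++D_-\ \Longrightarrow\
\begin{cases}\text{neither $D_\pm$ tends to $0$}&\Longrightarrow\ \text{$\omega$ is equivalent to $\chi$,}\\
\text{one of $D_\pm$ tends to $0$}&\Longrightarrow\ E[R(\chi)^{|\Y|}]=\infty.\end{cases}$$
Here $D_+$ and $D_-$ are functions of a parameter $v>0$. They are the densities of the sets of sites visited by $\omega$ after it has been exponentially tilted to the right and to the left. In \S2 we show that the spectrum determines their sum. This restates Larsen's observation that the spectrum determines the function called $\gamma_1-\gamma_2$ in \cite[\S2]{Larsen}, and it is our starting point. We then prove the two facts on which the paper turns: each of $D_\pm$ is monotone (Proposition~\ref{monotone}), and while both stay away from $0$, their singularities cannot cancel in the sum (Proposition~\ref{cancel}).

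The next two sections supply tools. In \S3 we handle the case in which $\omega$ turns out to have finite support. As in \cite{Larsen}, we use the Galois group of $\chi(t)=u$ and its inertia at $\infty$, but a root lattice takes the place of the classification. In \S4 we use Philippe Duchon's decomposition of excursions into factor-free words \cite{Duchon} to compare each recurrent walk with a left-continuous one. This shows that $\omega$ has some exponential moment, so that \S2 applies to it. The theorems are deduced in \S5.

Among related results, Max Zhou \cite{Zhou} proved uniqueness when both walks are symmetric. Pieter Belmans, Sergey Galkin, and Swarnava Mukhopadhyay \cite{BGM} showed that uniqueness fails for finitely supported walks on lattices of high rank. Mateusz Kwa\'snicki \cite{Kw}, proving a conjecture of Lo\"ic Chaumont and Ron Doney, recovered a walk with no moment hypothesis from much richer data, the laws of $\max(\X_1+\cdots+\X_n,0)$. We leave two things open. For a given $\chi$ with $e,f\ge2$ and $(e,f)\ne(2,2)$, we do not find the least constant that could replace $R(\chi)$. We also do not decide which non-regular skip-free walks are determined by their spectra.

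\section{Exponential tilting}

We call $\chi$ a \emph{Cram\'er walk} if it is unbiased and $\rho(\chi)>1$. We assume this throughout the section.

Let $K(x)=\log\chi(\ee^x)$, and let $(-a_-,a_+)$ be the interior of the interval on which $K$ is finite. There $K$ is analytic and strictly convex, and $K(0)=K'(0)=0$. Hence $x\mapsto K(\pm x)$ maps $(0,a_\pm)$ bijectively onto an interval $(0,V_\pm)$. The inverse functions $x_\pm(v)$ are analytic, increasing, and concave. We put
$$V=\min(V_+,V_-),\qquad W(v)=x_+(v)+x_-(v)\quad(0<v<V).$$
By monotone convergence, $\chi$ is regular if and only if $V=\infty$. With $I_0=1$, define
$$G(v)=\sum_{n\ge0}I_n\ee^{-nv},\qquad D_\pm(v)=\frac{x_\pm'(v)}{G(v)},$$
\begin{equation}
\label{xi}
\xi(v)=\int_0^vG=v+\sum_{n\ge1}\frac{I_n}n(1-\ee^{-nv}).
\end{equation}
When several walks are involved, a superscript indicates which one is meant.

Suppose that $V_+=\infty$. Then $K'(x)\to f$ as $x\to a_+$. Indeed, this is clear if $a_+=\infty$, while if $a_+<\infty$, then $f=\infty$ and $K'$ is unbounded because $K$ is. The same holds on the left. As $x_\pm'=1/|K'(\pm x_\pm)|$ and $G(v)\to1$, we get
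\begin{equation}
\label{limits}
\lim_{v\to\infty}D_+(v)=\frac1f,\qquad\lim_{v\to\infty}D_-(v)=\frac1e\qquad\text{if }V=\infty.
\end{equation}

Let $\theta$ be the holomorphic germ at $0$ with $\theta(0)=0$, $\theta'(0)>0$, and $K(\theta(z))=z^2$. Thus $x_\pm(v)=\pm\theta(\pm\sqrt v)$ for small $v>0$. Since the support generates $\Z$, the only solution of $\chi(t)=1$ on the unit circle is the double root $t=1$. Choose $1<r<\rho(\chi)$ so that there is no other solution in the annulus $r^{-1}\le|t|\le r$. By Rouch\'e's theorem, for complex $z$ near $0$,
\begin{equation}
\label{annulus}
\text{the solutions of $\chi(t)=\ee^{z^2}$ in this annulus are $\ee^{\theta(z)}$ and $\ee^{\theta(-z)}$.}
\end{equation}

\begin{lem}
\label{width}
There is a holomorphic germ $\Xi$ with $\Xi(0)=0$ and $\Xi'(0)>0$ such that, for small $v>0$,
$$\xi(v)=\Xi(\sqrt v),\qquad W(v)=\Xi(\sqrt v)-\Xi(-\sqrt v).$$
Consequently, the functions $W$ of two Cram\'er walks with the same spectrum agree wherever both are defined.
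\end{lem}

\begin{proof}
For $v>0$,
\begin{equation}
\label{contour}
G(v)=\frac1{2\pi i}\int_{|t|=1}\frac{\ee^v}{\ee^v-\chi(t)}\,\frac{dt}t.
\end{equation}
For small $v$, move the contour to $|t|=r$. By \eqref{annulus} we cross one pole, at $\ee^{x_+(v)}$, where the residue is $-x_+'(v)$. So $G=x_+'+H$ with $H$ holomorphic at $v=0$, and we take $\Xi(z)=\theta(z)+\int_0^{z^2}H$. The spectrum determines $\xi$, hence $\Xi$, hence $W$ near $0$. The last assertion follows because $W$ is analytic.
\end{proof}

\begin{prop}
\label{monotone}
The function $D_\pm$ is non-increasing on $(0,V_\pm)$ and takes values in $(0,1]$. If $\chi$ is left-continuous, then $D_-=1$.
\end{prop}

\begin{proof}
By reflection it suffices to treat $D_+$, proving that $D_+=1$ if $f=1$. Fix $v$, write $D=D_+(v)$, and consider the tilted walk $\varphi(t)=\ee^{-v}\chi(\ee^{x_+(v)}t)$. Its steps have mean $\mu=K'(x_+)=1/x_+'>0$ and variance $\sigma^2=K''(x_+)$, and its return probabilities are $I_n\ee^{-nv}$. Let $g(k)$ be its expected number of visits to $k$, counting time $0$. Then $g(0)=G(v)$, and $h(k)=g(k)/g(0)$ is the probability that it ever visits $k$.

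For $|t|$ slightly less than $1$ we have $\varphi(|t|)<1$, so $\sum_kg(k)t^k=1/(1-\varphi(t))$. The function
$$\frac1{1-\varphi(t)}-\frac1{\mu(1-t)}$$
is holomorphic near the unit circle, with value $(\sigma^2+\mu^2-\mu)/2\mu^2$ at $t=1$. Its Laurent coefficients are $g(k)-1/\mu$ for $k\ge0$ and $g(k)$ for $k<0$. These therefore decay exponentially, and
\begin{equation}
\label{renewal}
\sum_{k\in\Z}\Bigl(g(k)+g(-k)-\frac1\mu\Bigr)=1+\frac{\sigma^2}{\mu^2}.
\end{equation}
In particular $h(k)\to1/(\mu g(0))=D$ as $k\to+\infty$. Hence $D\le1$. If $f=1$, the tilted walk visits every positive integer, so $D=1$.

Next, $x_+''/x_+'=-\sigma^2/\mu^2$, and
$$\sum_kg(k)g(-k)=\sum_{n\ge0}(n+1)I_n\ee^{-nv}=G(v)-G'(v).$$
Put $c(k)=h(k)+h(-k)-h(k)h(-k)$. Using \eqref{renewal}, we find
\begin{equation}
\label{derivative}
\frac{D_+'(v)}{D_+(v)}=-\frac{\sigma^2}{\mu^2}-1+\frac1{g(0)}\sum_kg(k)g(-k)=-g(0)\sum_{k\in\Z}\bigl(c(k)-D\bigr).
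\end{equation}
The last sum converges absolutely, and we must show that it is non-negative.

Let $k\neq0$. Let $\alpha$ be the probability that the tilted walk enters $\{j,j+k\}$ and does so first at $j$, and define $\beta$ likewise for $j+k$. By the strong Markov property $h(j+k)=\beta+\alpha h(k)$, and the probability of visiting both sites is
$$\alpha h(k)+\beta h(-k)=h(j+k)h(-k)+\alpha h(k)\bigl(1-h(-k)\bigr).$$
As $\alpha\le h(j)$, the upper limit of this probability as $j\to\infty$ is at most $Dc(k)$. That is also true for $k=0$, since $c(0)=1$.

Now fix $L$, and let $\mathsf Z_j$ be the number of visited sites among $j+1,\ldots,j+L$. Letting $j\to\infty$ in $E[\mathsf Z_j]^2\le E[\mathsf Z_j^2]$ gives $L^2D^2\le D\sum_{|k|<L}(L-|k|)c(k)$, that is,
$$\sum_{|k|<L}\Bigl(1-\frac{|k|}L\Bigr)\bigl(c(k)-D\bigr)\ge0.$$
Letting $L\to\infty$ shows that \eqref{derivative} is at most $0$.
\end{proof}

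When $V<\infty$, the functions $x_\pm$ may be infinitely differentiable up to $V$ without being analytic there. The next result shows that even such weak singularities survive in the sum.

\begin{prop}
\label{cancel}
Suppose that $V<\infty$ and that $W$ extends analytically to a neighborhood of $V$. Then $D_+(v)\to0$ or $D_-(v)\to0$ as $v\to V$.
\end{prop}

\begin{proof}
Suppose not. Then both $x_\pm'$ have finite positive limits at $V$. Let $p_\pm=\lim_{v\to V}x_\pm(v)$, and for small $y\le0$ put
$$F_\pm(y)=\sum_k\kappa_{\pm k}\,\ee^{k(p_\pm+y)}-\ee^V.$$
Then $F_\pm(0)=0$, and $F_\pm'$ has a limit $c_\pm\in(0,\infty)$ at $0$. Let $\eta_\pm$ be the inverse function of $F_\pm$. By hypothesis,
$$U(u):=\eta_+(u)+\eta_-(u)=W\bigl(\log(\ee^V+u)\bigr)-p_+-p_-$$
extends analytically to a neighborhood of $u=0$.

As $p_\pm>0$, the terms of $F_\pm$ with $k\le0$ sum to a function holomorphic at $0$. The terms with $k>0$ have all their derivatives non-negative. So every derivative of $F_\pm$ has a limit in $(-\infty,+\infty]$ at $0$. Suppose that for one of the two signs some limit is infinite, and let $m\ge2$ be the least order at which this happens. Differentiating $F_\pm(\eta_\pm(u))=u$ gives
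$$\eta_\pm^{(m)}=-F_\pm^{(m)}(\eta_\pm)\,(\eta_\pm')^{m+1}+O(1).$$
Then $U^{(m)}(u)\to-\infty$ as $u\to0$, which is impossible. Thus $F_\pm$ and $\eta_\pm$ are smooth up to $0$, and from now on these symbols denote their formal Taylor series.

Write $F_\pm(y)=c_\pm(y+P_\pm(y))$ with $P_\pm\in y^2\R[[y]]$. We show by the method of majorants that these series converge. By the previous paragraph, there is a convergent series $N\in y^2\R[[y]]$ such that $N$, $P_++N$, and $P_-+N$ have non-negative coefficients. Put $c=c_++c_-$, and consider the system
\begin{align*}
c_+y_+&=z+c_-P_+(y_+)+cP_-(y_-)+cN(y_++y_-),\\
c_-y_-&=z+cP_+(y_+)+c_+P_-(y_-)+cN(y_++y_-).
\end{align*}
The right sides have no linear terms in $y_\pm$. They have non-negative coefficients, because $N(y_++y_-)$ dominates $N(y_+)+N(y_-)$ coefficientwise. Iteration therefore gives a solution $y_\pm(z)=z/c_\pm+\cdots$ in formal power series with non-negative coefficients.

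The system says that $F_+(y_+)$ and $F_-(y_-)$ are both equal to
$$u(z):=z+c\bigl(P_+(y_+)+P_-(y_-)+N(y_++y_-)\bigr).$$
So $y_\pm=\eta_\pm(u)$ and $y_++y_-=U(u)$. Adding the two equations $y_\pm+P_\pm(y_\pm)=u/c_\pm$ gives $P_+(y_+)+P_-(y_-)=U'(0)u-U(u)$. Therefore
$$z=u-c\bigl(U'(0)u-U(u)+N(U(u))\bigr).$$
The right side is a convergent series of the form $u+O(u^2)$, so $u(z)$ converges, and hence so does $y_++y_-=U(u(z))$. By non-negativity, $y_+$ and $y_-$ converge separately. It follows that $F_\pm=u\circ y_\pm^{-1}$ converges.

By Tonelli's theorem, $\sum_{k>0}\kappa_{\pm k}\ee^{k(p_\pm+y)}$ is then finite for some $y>0$. So $a_\pm>p_\pm$ and $V_\pm>V$ for both signs, contrary to the definition of $V$.
\end{proof}

\begin{cor}
\label{compare}
Let $\chi$ and $\omega$ be Cram\'er walks with the same spectrum.
\begin{enumerate}
\item $D_+^\omega+D_-^\omega=D_+^\chi+D_-^\chi$ on $(0,\min(V^\chi,V^\omega))$.
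\item If $V^\omega<V^\chi$, then one of $D_\pm^\omega$ tends to $0$ at $V^\omega$.
\item If $\chi$ is left-continuous, then $V^\omega\ge V^\chi$, and $\omega(t^{\pm1})\le\chi(t)$ for $1\le t<\rho(\chi)$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Lemma~\ref{width} and Proposition~\ref{cancel}. In (3) we have $D_-^\chi=1\ge D_\mp^\omega$, so $D_\pm^\omega\ge D_+^\chi$ by (1). As $D_+^\chi$ is continuous and positive on $(0,V^\chi)$, part (2) gives $V^\omega\ge V^\chi$. Multiplying by $G$ and integrating, we get $x_\pm^\omega\ge x_+^\chi$ on $(0,V^\chi)$. Since $V^\chi=V_+^\chi$, every $t\in(1,\rho(\chi))$ is $\exp x_+^\chi(v)$ for some $v<V^\chi$, and then $\omega(t^{\pm1})\le\ee^v=\chi(t)$.
\end{proof}

\section{Monodromy and root lattices}

This section is devoted to the algebraic step of the proof.

\begin{prop}
\label{finite}
Finitely supported unbiased walks $\chi$ and $\omega$ with $W^\chi=W^\omega$ are equivalent.
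\end{prop}

\begin{proof}
Let the types be $(e,f)$ and $(e',f')$. Fix $u_0>1$ close to $1$. Let $X$ and $Y$ be the sets of roots of $\chi(t)=u$ and $\omega(s)=u$, regarded as holomorphic germs in $u$ at $u_0$. Together they generate a finite Galois extension $M$ of $\C(u)$, with group $\Gamma$. Among them are $t_\pm=\exp(\pm x_\pm^\chi(\log u))$ and $s_\pm=\exp(\pm x_\pm^\omega(\log u))$, and the hypothesis says that
\begin{equation}
\label{ratio}
t_+/t_-=s_+/s_-.
\end{equation}

Call a root \emph{inner} or \emph{outer} according as its value at $u_0$ lies inside or outside the unit circle. Analytic continuation to $\infty$ along a path in $|u|>1$ defines a valuation $\nu\colon M^\times\to\Q$ with $\nu(1/u)=1$. No root meets the unit circle while $|u|>1$. So $\nu(t)=1/e$ for inner $t\in X$ and $\nu(t)=-1/f$ for outer $t\in X$, and similarly for $Y$. The inertia group of $\nu$ has two orbits on $X$, the inner and the outer roots.

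Let $\tau\in\Gamma$ be continuation around the circle $|u-1|=u_0-1$. By \eqref{annulus}, it exchanges $t_+$ with $t_-$ and $s_+$ with $s_-$, and it keeps every other root on its own side of the unit circle. Hence the homomorphism $\ell(a)=\nu(\tau a)-\nu(a)$ on $M^\times$ satisfies $\ell(t_\pm)=\pm w$, where $w=1/e+1/f$, and vanishes on the rest of $X$. The same holds for $Y$, with the same $w$ by \eqref{ratio}.

Regard $X$ and $Y$ as orthonormal bases of $\R^X$ and $\R^Y$. For $g\in\Gamma$ put $\alpha_g=[gt_+]-[gt_-]$ and $\beta_g=[gs_+]-[gs_-]$. For $g,h\in\Gamma$ we have
\begin{equation}
\label{Gram}
\langle\alpha_g,\alpha_h\rangle=\frac1w\,\ell\bigl(h^{-1}g(t_+/t_-)\bigr)=\frac1w\,\ell\bigl(h^{-1}g(s_+/s_-)\bigr)=\langle\beta_g,\beta_h\rangle.
\end{equation}
Make $X$ and $Y$ into graphs with edges $\{gt_+,gt_-\}$ and $\{gs_+,gs_-\}$, and let $B$ and $B'$ be the components of $t_+$ and $s_+$. Two edges meet exactly when their vectors are not orthogonal. By \eqref{Gram}, therefore, $gt_+\in B$ if and only if $gs_+\in B'$.

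For these $g$, the $\alpha_g$ span the root lattice of type $A_{|B|-1}$, consisting of the vectors in $\Z^B$ with sum $0$, and the $\beta_g$ span the corresponding lattice in $\Z^{B'}$. By \eqref{Gram}, $\alpha_g\mapsto\beta_g$ extends to an isometry between these lattices, so $|B|=|B'|$. Every automorphism of a root lattice of type $A$ is, up to a global sign, a permutation of the coordinates \cite[Chapter 4, \S6.1]{CS}. Replacing $\omega(t)$ by $\omega(t^{-1})$ replaces $s_\pm$ by $s_\mp^{-1}$ and changes the sign of every $\beta_g$. We may thus assume that the isometry comes from a bijection $\pi\colon B\to B'$, so that $\pi(gt_\pm)=gs_\pm$ whenever $gt_+\in B$.

By the conjugates of \eqref{ratio}, $t/\pi(t)$ is the same at the two ends of each edge of $B$. So it equals $q:=t_+/s_+$ for all $t\in B$. We claim that $q$ is constant. The images of the edge $\{t_+,t_-\}$ under inertia cover $X$, so every component of $X$ contains both inner and outer roots. Given $g\in\Gamma$, choose $t,t'\in B$ with $gt$ inner and $gt'$ outer. Then
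$$\nu(g\pi(t))-\nu(g\pi(t'))=\nu(gt)-\nu(gt')>0,$$
so $g\pi(t)$ is inner, and $\nu(gq)=1/e-1/e'$. This does not depend on $g$, so one of $q$ and $q^{-1}$ has all its conjugates bounded at $u=\infty$. Both are integral over $\C[u]$, because the elements of $X\cup Y$ and their inverses are. The minimal polynomial of one of them therefore has constant coefficients, which proves the claim.

Letting $u\to1$ gives $q=1$. Thus $t_+=s_+$, and $\chi=\omega$.
\end{proof}

\section{Left-continuous walks}

Our aim here is to show that the Cram\'er property can be read from the spectrum. Recall that a walk is \emph{recurrent} if $\sum_nI_n=\infty$. Unbiased walks are recurrent. Conversely, by the strong law of large numbers, a recurrent walk whose mean exists in $[-\infty,\infty]$ is unbiased. A recurrent walk $\chi$ has steps of both signs and satisfies
\begin{equation}
\label{minimum}
\chi(t)>1\qquad\text{for all positive }t\neq1.
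\end{equation}
Otherwise the strict convexity of $\chi(\ee^x)$ would give a $t$ with $\chi(t)<1$, and $I_n\le\chi(t)^n$ would be summable.

Fix a recurrent walk $\chi$. Give each word $k_1\cdots k_n$ in the alphabet $\Z$ the weight $\kappa_{k_1}\cdots\kappa_{k_n}$. An \emph{excursion} is a word, possibly empty, with sum $0$ and non-negative partial sums. Let $\cE(z)$ be the generating function of excursions, counted with their weights and with $z$ marking length. Let $A(z)$ be that of \emph{arches}, the non-empty excursions which return to $0$ only at the end. We have the classical identity (compare \cite[\S17]{Spitzer})
\begin{equation}
\label{excursions}
\cE(z)=\frac1{1-A(z)}=\exp\sum_{n\ge1}\frac{I_n}nz^n.
\end{equation}
Indeed, take a word of length $n$ and sum $0$ whose $n$ partial sums attain their minimum exactly $m$ times. Exactly $m$ of the $n$ cyclic shifts turn it into an excursion, necessarily a product of $m$ arches. So $I_n=\sum_m\frac nm[z^n]A(z)^m$. As $A(1)\le\Pr[\X_1\ge0]<1$, the number $C=\cE(1)$ is finite.

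A \emph{factor} of a word is a block of consecutive letters. A non-empty excursion is \emph{factor-free} if none of its non-empty proper factors is an excursion. The following decomposition is due to Duchon \cite{Duchon}; see also \cite{BGW}, where it is used to encode rational Dyck paths by colored ordinary ones. We give a proof valid for our alphabet.

\begin{lem}
\label{words}
The non-empty excursions are the words $k_1\bw_1k_2\bw_2\cdots k_m\bw_m$ in which $k_1\cdots k_m$ is factor-free and the $\bw_i$ are excursions. This expression is unique.
\end{lem}

\begin{proof}
Inserting one excursion into another gives an excursion, so all such words are excursions. Conversely, suppose a non-empty excursion is not factor-free. Then it has a non-empty factor which is an excursion and omits the first letter, because if a prefix is an excursion, so is the complementary suffix. Delete this factor, decompose the remaining excursion by induction on length, and put the factor back into the appropriate $\bw_i$.

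For uniqueness it is enough to show that $\bw_i$ is the longest excursion beginning just after $k_i$. If there were a longer one, there would be an excursion $k_{i+1}\bw_{i+1}\cdots k_j\bw'$ with $j>i$ and $\bw'$ a prefix of $\bw_j$. The partial sums of $k_{i+1}\cdots k_j$ would then be non-negative. Its total would be minus the sum of $\bw'$, hence also non-positive. So $k_{i+1}\cdots k_j$ would be an excursion and a proper factor of $k_1\cdots k_m$.
\end{proof}

Let $\phi(s)$ be $1$ plus the generating function of factor-free excursions. Put
$$\psi(s)=\phi(s)/s,\qquad\chi^\flat(t)=\psi(Ct).$$

\begin{lem}
\label{flat}
The series $\chi^\flat$ is the unique left-continuous unbiased walk with the same spectrum as $\chi$. If $\chi$ is a Cram\'er walk, so is $\chi^\flat$.
\end{lem}

\begin{proof}
By Lemma~\ref{words},
\begin{equation}
\label{tree}
\cE(z)=\phi(z\cE(z)).
\end{equation}
All coefficients are non-negative, so we may put $z=1$ and obtain $\phi(C)=C$. Thus $\chi^\flat$ is the shape of a left-continuous walk. The series $T=z\cE(z)$ satisfies $T=z\phi(T)$, so by \eqref{excursions} and Lagrange inversion \cite[\S5.4]{Stanley},
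$$\frac{I_n}n=[z^n]\log\phi(T)=\frac1n[s^{n-1}]\phi'(s)\phi(s)^{n-1}=\frac1n[s^n]\phi(s)^n.$$
Hence $I_n$ is the constant term of $(\chi^\flat)^n$. So $\chi^\flat$ has the spectrum of $\chi$, and being recurrent, it is unbiased.

By \eqref{excursions} and \eqref{tree}, both $\psi$ and $\chi^\flat$ depend only on the spectrum. For uniqueness, then, it suffices to see that $\chi^\flat=\chi$ when $\chi$ is left-continuous. In that case the last non-negative letter $k$ of an excursion of positive weight is followed by at least $k$ letters $-1$. The factor-free excursions therefore consist of a letter $k\ge0$ followed by $k$ letters $-1$. This gives $\chi^\flat(t)=\chi(C\kappa_{-1}t)$, and $C\kappa_{-1}=1$ by \eqref{minimum}.

Finally, let $\chi$ be a Cram\'er walk. By \eqref{xi}, $T(\ee^{-v})=C\ee^{-\xi(v)}$, so
\begin{equation}
\label{inverse}
\chi^\flat(\ee^{-\xi(v)})=\ee^v.
\end{equation}
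By Lemma~\ref{width}, $\chi^\flat(\ee^{-y})=\exp(\Xi^{-1}(y)^2)$ for small $y>0$. So the power series $t\chi^\flat(t)$ continues analytically through $t=1$. By Pringsheim's theorem, a power series with non-negative coefficients is singular at its radius of convergence. Hence $\rho(\chi^\flat)>1$.
\end{proof}

\begin{prop}
\label{tails}
Let $\chi$ be a Cram\'er walk and $\omega$ any walk with the same spectrum. Then $\omega$ is a Cram\'er walk, and $\rho(\omega)\ge\rho(\chi^\flat)$.
\end{prop}

\begin{proof}
The walk $\omega$ is recurrent and has the same series $\psi$ as $\chi$. Let $\omega_N$ be the sum of the terms of $\omega$ with exponents in $[-N,N]$. We take $N$ so large that these exponents generate $\Z$ and have both signs. Define $\psi_N$ like $\psi$, using the weights of $\omega$ and only the letters in $[-N,N]$. Then $\omega_N$ and $\psi_N$ increase coefficientwise to $\omega$ and $\psi$.

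Let $m_N\le1$ be the minimum of $\omega_N$ on $(0,\infty)$, attained at $t_N$. Then $\hat\omega_N(t)=\omega_N(t_Nt)/m_N$ is a finitely supported unbiased walk. Passing from $\omega_N$ to $\hat\omega_N$ multiplies the weight of an excursion of length $n$ by $m_N^{-n}$. Hence $\hat\omega_N^\flat(t)=\psi_N(s_Nt)/m_N$ for some $s_N>0$, and $\psi_N(s_N)=m_N\le1$. Apply Corollary~\ref{compare}(3) to $\hat\omega_N^\flat$ and $\hat\omega_N$, which are Cram\'er walks by Lemma~\ref{flat}. We get
\begin{equation}
\label{truncated}
\omega_N(t_Nt^{\pm1})\le\psi_N(s_Nt)\le\psi(s_Nt)\qquad\text{if }t\ge1\text{ and }s_Nt<C\rho(\chi^\flat).
\end{equation}

By convexity, $\{t>0\mid\omega_N(t)\le1\}$ is an interval, and it contains $1$ and $t_N$. By \eqref{minimum}, it omits any given $t\ne1$ once $N$ is large. So $t_N\to1$. The same argument, applied to the functions $\psi_N(Ct)$, which increase to $\chi^\flat(t)$, shows that $s_N\to C$. Fatou's lemma and \eqref{truncated} now give $\omega(t^{\pm1})\le\chi^\flat(t)$ for $1\le t<\rho(\chi^\flat)$. Thus $\rho(\omega)\ge\rho(\chi^\flat)>1$, and being recurrent, $\omega$ is unbiased.
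\end{proof}

\section{The main theorems}

For a finitely supported unbiased walk $\chi$ of type $(e,f)$, we write
$$R=R(\chi),\qquad w=\frac1e+\frac1f,\qquad\Sigma=D_+^\chi+D_-^\chi.$$
The function $\Sigma$ is analytic on $(0,\infty)$. By Proposition~\ref{monotone} and \eqref{limits}, it is non-increasing, with limit $\Sigma(\infty)=w$. As $v\to\infty$,
$$x_+^\chi(v)=\frac{v-\log\kappa_f}f+o(1),\qquad x_-^\chi(v)=\frac{v-\log\kappa_{-e}}e+o(1),$$
and $\xi(v)=v+\log C+o(1)$. Comparing with \eqref{R}, we obtain
\begin{equation}
\label{area}
\int_0^\infty(\Sigma-w)\,G\,dv=\lim_{v\to\infty}\bigl(W^\chi(v)-w\xi(v)\bigr)=\log R.
\end{equation}

\begin{prop}
\label{impostor}
Suppose that $\omega$ has the same spectrum as $\chi$ but is not equivalent to it. Then $\Sigma>w$ on $(0,\infty)$. After replacing $\omega(t)$ by $\omega(t^{-1})$ if necessary, $\omega(R)=\infty$ and
\begin{equation}
\label{squeeze}
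D_+^\omega(v)\le\Sigma(v)-\Sigma(V^\omega),\qquad x_+^\omega(v)\le\log R\qquad(0<v<V^\omega).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{tails}, $\omega$ is a Cram\'er walk. Write $V=V^\omega$. We claim that one of $D_\pm^\omega$ tends to $0$ at $V$. If $V<\infty$, this is Corollary~\ref{compare}(2). If $V=\infty$, it follows from \eqref{limits}, since $\omega$ has infinite support by Lemma~\ref{width} and Proposition~\ref{finite}. Reflecting if necessary, we assume $D_+^\omega\to0$.

Now $D_+^\omega+D_-^\omega=\Sigma$, so $D_-^\omega$ tends to $\Sigma(V)$. By Proposition~\ref{monotone}, $D_-^\omega\ge\Sigma(V)$ on all of $(0,V)$. Hence
$$0<D_+^\omega\le\Sigma-\Sigma(V)\le\Sigma-w$$
there. In particular $\Sigma$ is not identically $w$. Being analytic and non-increasing with limit $w$, it exceeds $w$ everywhere. By \eqref{area},
$$p:=\lim_{v\to V}x_+^\omega(v)=\int_0^VD_+^\omega\,G\,dv\le\int_0^V(\Sigma-w)\,G\,dv\le\log R,$$
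and the last inequality is strict if $V<\infty$. This proves \eqref{squeeze}.

If $V=\infty$, then $\omega(R)\ge\omega(\exp x_+^\omega(v))=\ee^v$ for all $v$, so $\omega(R)=\infty$. If $V<\infty$, then the derivative of $K^\omega$ at $x_+^\omega(v)$, which is $1/(D_+^\omega(v)G(v))$, tends to $\infty$ as $v\to V$. So $a_+^\omega=p<\log R$, and again $\omega(R)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The first assertion is Proposition~\ref{tails}, with $\rho_0=\rho(\chi^\flat)$. Suppose that $\omega$ is not equivalent to $\chi$. By Proposition~\ref{impostor}, $E[R^{|\Y|}]=\infty$, so (1) fails.

In particular, one entry of the type $(e',f')$ of $\omega$ is infinite. If $\omega$ is regular, then $1/e'+1/f'=w$ by \eqref{limits} and Corollary~\ref{compare}(1). So $1/w=ef/(e+f)$ is an integer, and (2) fails.

If no $\epsilon$ works in (3), there are walks $\omega_j$ with the spectrum of $\chi$, not equivalent to $\chi$, which converge to $\chi$ in total variation. Passing to a subsequence, and reflecting $\chi$ and all the $\omega_j$ if necessary, we may assume that every $\omega_j$ satisfies \eqref{squeeze} and that $V^{\omega_j}$ tends to a limit $V\le\infty$. By Corollary~\ref{compare}(3), $V\ge V^{\chi^\flat}>0$.

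Since $\chi$ has finite support, $\omega_j\ge\ee^{-\delta_j}\chi$ coefficientwise for large $j$, where $\delta_j\to0$. Hence $x_\pm^{\omega_j}(v)\le x_\pm^\chi(v+\delta_j)$. As $W^{\omega_j}=W^\chi$, this gives
$$W^\chi(v)-x_-^\chi(v+\delta_j)\le x_+^{\omega_j}(v)\le x_+^\chi(v+\delta_j)\qquad(0<v<V^{\omega_j}).$$
So $x_+^{\omega_j}\to x_+^\chi$ pointwise on $(0,V)$. The function $x_+^\chi$ is unbounded on $(0,\infty)$, so the second inequality in \eqref{squeeze} forces $V<\infty$. All these functions are concave and differentiable, so their derivatives converge too, and $D_+^{\omega_j}\to D_+^\chi$ on $(0,V)$. The first inequality in \eqref{squeeze} then gives $D_+^\chi(v)\le\Sigma(v)-\Sigma(V)$ for $v<V$. Letting $v\to V$, we get $D_+^\chi(V)\le0$, a contradiction.
\end{proof}

The remaining two theorems rest on one more observation.

\begin{lem}
\label{regular}
Let $\lambda$ be a regular left-continuous unbiased walk. Every walk $\omega$ with the same spectrum is either equivalent to $\lambda$ or unbiased of type $(2,2)$.
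\end{lem}

\begin{proof}
By Proposition~\ref{tails}, $\omega$ is a Cram\'er walk, and by Corollary~\ref{compare}(3), $V^\omega=\infty$. Since $D_+^\omega+D_-^\omega\ge D_-^\lambda=1$, its type $(e',f')$ satisfies $1/e'+1/f'\ge1$ by \eqref{limits}. So either $e'=f'=2$ or $\omega$ is skip-free. In the second case $\omega$ is equivalent to $\lambda$, by the uniqueness in Lemma~\ref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Here $w=1$. The walk $\lambda=\chi^\flat$ has the spectrum of $\chi$ and is not equivalent to it, so $\Sigma>1$ on $(0,\infty)$ by Proposition~\ref{impostor}. We have $D_-^\lambda=1$ and $D_+^\lambda=\Sigma-1$. Neither tends to $0$ at a finite point, so $V^\lambda=\infty$ by Corollary~\ref{compare}(2). Thus $\lambda$ is regular, and by \eqref{area},
$$\log\rho(\lambda)=\lim_{v\to\infty}x_+^\lambda(v)=\int_0^\infty(\Sigma-1)\,G\,dv=\log R.$$
By Lemma~\ref{regular}, a walk with this spectrum which is not equivalent to $\lambda$ has type $(2,2)$. It is then equivalent to $\chi$ by Theorem~\ref{Main}.
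\end{proof}

\begin{proof}[Proof of Theorem~\ref{audible}]
Let $\chi$ be regular and unbiased. If it is not skip-free, then $\chi^\flat$ is an inequivalent walk with the same spectrum. If it is skip-free, we may assume that it is left-continuous. By Lemma~\ref{regular}, it then fails to be determined exactly when it shares its spectrum with an unbiased walk of type $(2,2)$, that is, when it is one of the walks produced by Theorem~\ref{sharp}. These have finite radius, which gives the last assertion.
\end{proof}

We close by verifying \eqref{example}. Let $\chi$ be the first walk there. For large $u=\ee^v$, let $t_1$ and $t_2$ be the roots of $\chi(t)=u$ inside the unit circle, and put $s=-t_1t_2$, so that $s\sim1/(4u)$. Evaluating \eqref{contour} by residues gives $G=-d\log s/dv$. Hence $s=b\,\ee^{-\xi(v)}$ for some constant $b>0$. The numbers $t_i+t_i^{-1}$ are the two roots of $y^2+y-2-4u$. The formula for their sum gives $t_1+t_2=s/(1-s)$, and the formula for their product then gives
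$$4u=\frac1s+s+\frac s{(1-s)^2}.$$
By \eqref{inverse}, $\chi^\flat$ is the second series in \eqref{example}. The condition $\chi^\flat(1)=1$ forces $b<1$ and $b+b^{-1}=3$, so $b=(3-\sqrt5)/2$. By Theorem~\ref{sharp}, the two walks in \eqref{example} are, up to equivalence, the only ones with their spectrum, and $R(\chi)=(3+\sqrt5)/2$.

\end{document}
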